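\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[The most symmetric K3 surfaces in characteristic 2]
{The most symmetric K3 surfaces in characteristic 2 and the Barnes--Wall lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group of automorphisms of a K3 surface in
characteristic 2, symplectic or not, has order at most $153600$. The bound
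is attained only by the surface $z^2+z=x^5+y^5$, whose Artin invariant is
2. More precisely, a group of order greater than $2560$ acts only on
supersingular surfaces of Artin invariant at most 3, and it embeds in one of
three groups, of orders $120960$, $153600$ and $13824$. The first is the
group $\PGL(3,\bbF_4)\cdot 2$ of Dolgachev and Kond\=o. We also prove their
conjecture that this group determines the surface and the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic 2. Let
$X_1$ be the supersingular K3 surface with Artin invariant 1. Dolgachev and
Kond\=o \cite{DK} described it in eight equivalent ways, found on it the
group $G_1=\PGL(3,\bbF_4)\cdot 2$, and conjectured that this group acts on
no other K3 surface. Let $X_2$ and $X_3$ be the minimal models of
\[z^2+z=x^5+y^5\qquad\text{and}\qquad z^2+z=x^3+y^9.\]
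They are K3 surfaces. By lifting affine transformations of the
$(x,y)$-plane one obtains groups of automorphisms
$G_2=2^{1+8}\cdot(\frA_5\times\bbZ/5)$ and
$G_3=2^{1+8}\cdot(\bbZ/3\times\bbZ/9)$ (see \ref{AS}). The orders are
\[|G_1|=120960,\qquad |G_2|=153600,\qquad |G_3|=13824.\]
We show that these examples account for all large finite groups.

\subsection{Main Theorem}\label{main} {\it Let $G$ be a finite group of
automorphisms of a K3 surface $Y$ over $k$, with $|G|>2560$. Then
\begin{itemize}
\item[(i)] $Y$ is supersingular, with Artin invariant $\sigma\le 3$;
\item[(ii)] $G$ embeds in $G_1$ if $\sigma=1$, in $G_2$ if $\sigma=2$, and
in $G_2$ or $G_3$ if $\sigma=3$;
\item[(iii)] $|G|\le |G_\sigma|$, and equality implies $Y\cong X_\sigma$ and
$G\cong G_\sigma$.
\end{itemize}
The surface $X_\sigma$ has Artin invariant $\sigma$, and {\rm (i)} fails for
a group of order $2560$. Moreover, the following properties of a K3 surface
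$Y$ over $k$ are equivalent:
\begin{itemize}
\item[(a)] $Y$ is supersingular with Artin invariant $2$;
\item[(b)] $Y$ is birational to $z^2+z=x^4y+xy^4+\lambda xy$ for some
$\lambda\in k$;
\item[(c)] $\Aut(Y)$ has a subgroup of order $30720$.
\end{itemize}}

\subsection{Corollary}\label{cor} {\it If $\PGL(3,\bbF_4)$ acts faithfully on
a K3 surface $Y$ over an algebraically closed field of characteristic
$p\ge 0$, then $p=2$ and $Y\cong X_1$.}

\medskip
Thus the largest finite group in characteristic 2 does not live on $X_1$,
and a K3 surface has a finite group of order greater than $13824$ exactly
when it is supersingular with $\sigma\le 2$. Over the complex numbers the
maximal order is $3840$, by Kond\=o \cite{Ko}. In characteristic 2 the closest
results concern the single surface $X_1$: Ohashi and Sch\"utt \cite{OS}
classified its finite symplectic groups, and Friesen \cite{Fr} found the
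extensions of the maximal ones. Wild symplectic groups on surfaces of higher
Artin invariant have been studied in odd characteristic by Wang and Zheng
\cite{WZ} and by Nukui \cite{Nu}.

The idea of passing to an overlattice of the Picard lattice and studying the
roots which appear is taken from \cite{WZ}. We combine it with the polytope
with $42+168$ walls of \cite{Bo}, \cite{DK}. The outcome is that, for
$\sigma\ge2$, a large group has a central involution whose coinvariant
lattice is the Barnes--Wall lattice. No Torelli theorem in characteristic 2
is used.

\section{Supersingular K3 surfaces and their lattices}

\subsection{Known facts}\label{known} We put $(x,y)=-x\cdot y$ and call
$(x,x)$ the {\it norm} of $x$. A {\it root} is a vector of norm 2. For a
lattice $L$ we put $A_L=L^*/L$. If a group $H$ acts on $L$, then $L^H$ is
the invariant lattice and $L_H$ is its orthogonal complement, the
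coinvariant lattice. The {\it rank} of $H$ means $\rk L_H$, and likewise for
a single isometry.

By the Tate conjecture \cite{MP}, \cite{KMP}, \cite{IIK}, a K3 surface $Y$ in
positive characteristic either has finite height or is supersingular, that
is, has Picard number 22. Let $Y$ be supersingular over $k$. Then $\Aut(Y)$
acts faithfully on $N=\Pic(Y)$. Further, $N$ is the unique even lattice
$N_\sigma$ of signature $(1,21)$ such that $A=A_N\cong\bbF_2^{2\sigma}$ and
all norms in $N^*$ are integers. Here $1\le\sigma\le10$, and $\sigma=1$ only
for $Y\cong X_1$ \cite{RS}. The norm modulo 2 is a nondegenerate quadratic
form of minus type on $A$. A nonzero class of even norm is {\it singular}.
Totally singular subspaces have dimension at most $\sigma-1$. Two classes are
{\it adjacent} if they are not orthogonal. A vector of norm 1 in $N^*$ is
{\it short}.

If an automorphism acts on $H^2(Y,\mathcal O_Y)$ by $\alpha$, then it is
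diagonalizable on $A\otimes k$ with eigenvalues $\alpha^{1/p^i}$,
$0\le i<2\sigma$. This is due to Nygaard \cite{Ny} for odd $p$; for $p=2$ see
\cite[Theorem 3.1 and its proof]{OS}. Let $G\subset\Aut(Y)$ be finite, with
symplectic subgroup $G_s$. It follows that $G_s$ acts trivially on $A$ and
that the cyclic group $G/G_s$ acts freely on $A\setminus\{0\}$. There are
$(2^\sigma+1)(2^{\sigma-1}-1)$ singular classes and
$(2^\sigma+1)2^{\sigma-1}$ classes of odd norm, so $m=|G/G_s|$ divides
$2^\sigma+1$. An element of odd order mapping to a generator has an
eigenvalue of order $m$ on $N$, so $\varphi(m)\le 22$. Hence
\begin{equation}\label{index}
m\mid 2^\sigma+1,\qquad m\in\{1,3,5,9,11,13,17,19,25,27,33\}.
\end{equation}

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. For a
lattice $S$ put $d(S)=\rk S+\dim_{\bbF_2}A_S/2A_S$. If $S\otimes\bbZ_2$ is
primitive in $L\otimes\bbZ_2$, then $d(S)\le d(L)$.

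\subsection{Lemma}\label{nik} {\it Let a finite group $H$ act faithfully on an
even negative definite lattice $S$ without roots, with $S^H=0$ and trivially
on $A_S$. Assume that $\rk S\le19$, that $d(S)\le20$, and that
$S\otimes\bbZ_\ell$ embeds primitively in $\Lambda\otimes\bbZ_\ell$ for each
odd prime $\ell$. Then $|H|$ is at most $960$ and divides $2^7\cdot3^2\cdot5\cdot7$,
and the elements of $H$ have order at most $8$. For small $H$ one has
\[\begin{array}{c|ccccccc}
H&2&3&2^2&4&5&7&3^2\\ \hline
\rk S&8&12&12&14&16&18&16\\
A_S&2^8&3^6&2^6\times4^2&2^2\times4^4&5^4&7^3&3^4\times9
\end{array}\]
where $n^a$ denotes $(\bbZ/n)^a$. If $|H|=2$, then $S\cong E_8(2)$.}

\begin{proof} By \cite[Theorem 1.12.2]{N2}, $S$ embeds primitively in
$\Lambda$. Extend the action by the identity on $S^\perp$. It then comes from
a symplectic action on a complex K3 surface, and the assertions are in
\cite{N1}, \cite{Mu}, \cite{Ha}.
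\end{proof}

\subsection{The $42+168$ walls}\label{walls} We recall the following from
\cite{Bo} and \cite[\S3]{DK}. The reflections in the roots and the short
vectors of $N_1$ generate a group with a fundamental polytope $\calD$. Its
walls are given by 42 roots and 168 short vectors. The roots are the points
and lines of $\bbP^2(\bbF_4)$, and two of them are non-orthogonal exactly when
they are incident. The short vectors correspond to the hyperovals, and 56 of
them lie in each nonzero class. The group
$\Aut(\calD)=\PSL(3,\bbF_4)\cdot D_{12}$ permutes them transitively, with
stabilizer $\frA_6\cdot2^2$. So it maps onto $O(A)=\frS_3$. The preimage of
$\frA_3$ is $G_1$. The kernel is a group $\PSL(3,\bbF_4)\cdot2$ whose outer
elements interchange points and lines.

We shall also use that $\PSL(3,\bbF_4)$ has no element of order 6, and that its
maximal subgroups are $2^4{:}\frA_5$ (the stabilizers of points and lines),
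$\frA_6$, $\PSL(2,\bbF_7)$ and a group of order 72 \cite{At}.

\subsection{Lemma}\label{poly} {\it Let $G\subset O(N_1)$ be a finite group
fixing a vector of positive square. Let $S$ be its coinvariant lattice, $R$
the root system of $S$, $K=G\cap W(R)$, and $G_s$ the kernel of the action on
$A$.
\begin{itemize}
\item[(a)] Suppose that $S_\bbQ$ contains no short vector. Then, for a suitable
choice of $\calD$, the system $R$ has a basis $\Delta$ of points and lines,
and $G\subset W(R)\rtimes\Aut(\calD,\Delta)$. In particular $G_s/K$ is a
subgroup of $\PSL(3,\bbF_4)\cdot2$ preserving $\Delta$.
\item[(b)] Otherwise $|G_s/K|$ divides $1440$. Either $|G_s/K|\le240$, or
$G_s/K$ embeds in $\frA_6\cdot2^2$ and $G$ fixes a nonzero class of $A$.
\end{itemize}}

\begin{proof} Choose $\calD$ containing a general $G$-invariant vector $x$ in
its closure, and let $\Delta$ be the set of walls through $x$. Then
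$G\subset W(\Delta)\rtimes\Aut(\calD,\Delta)$. This gives (a).

In case (b) the set $\Delta_1$ of short walls in $\Delta$ is not empty. Two
orthogonal short vectors lie in the same class, so their difference is a root,
and they cannot both be simple. Since the diagram of $\Delta$ has no triangle,
$\Delta_1$ is of type $A_1$ or $A_2$. Now $W(\Delta)=W(R)W(\Delta_1)$, where
$W(R)$ acts trivially and $W(\Delta_1)$ faithfully on $A$. Hence $G_s/K$
embeds in the stabilizer of $\Delta_1$ in $\Aut(\calD)$. If $|\Delta_1|=1$, we
get the last alternative. If $|\Delta_1|=2$, the subgroup fixing both walls
is trivial on $A$, so it lies in a group $\frA_6\cdot2$. It does not contain
$\frA_6$, which fixes only one hyperoval. So its order divides 720 and is at
most 120.
\end{proof}

A {\it cross} with vertex $O$ is the set of the eight points other than $O$ on
two lines through $O$. Its stabilizer in $\PSL(3,\bbF_4)$ is $2^4{:}\frS_3$.
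Here $2^4$ is the group of elations with centre $O$, which acts freely on the
lines not through $O$.

\subsection{Lemma}\label{cross} {\it Let $J\ne\emptyset$ be a set of pairwise
non-incident points and lines whose half sum lies in $N_1$. Then $|J|\ge6$. If
$|J|=8$, then $J$ is a cross or the dual of a cross.}

\begin{proof} Every line contains an even number of points of $J$. So, if $J$
contains a point $P$, each of the five lines through $P$ contains an odd
number of further points of $J$. The dual statement holds too. Thus
$|J|\ge6$, and for $|J|=8$ we may assume that $J$ consists of points. Then each
point of $J$ is on exactly one line with four points of $J$, so $J$ is a cross.
\end{proof}

\subsection{The Barnes--Wall lattice}\label{BW} Let $r_1,\dots,r_{16}$ be
orthogonal roots. The Barnes--Wall lattice $B$ consists of the vectors
$\frac12\sum n_jr_j$ such that $(n_j)$ modulo 2 lies in the first order
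Reed--Muller code and $\sum n_j\equiv0\pmod4$. We need the following facts
\cite[Chapter 4, \S10]{CS}, \cite{Gr}. The minimal norm of $B$ is 4, and
$B^*(2)\cong B$. The space $A_B\cong\bbF_2^8$ is of plus type. Each singular
class contains 32 vectors of norm 2, and each class of odd norm contains
vectors of norm 3. The group $O(B)$ acts on $A_B$ with image $\Omega_8^+(2)$
and kernel the extraspecial group $Q=2_+^{1+8}$. As $B^*$ is similar to $B$, the
group $Q$ is also trivial on $B/2B^*$.

Write $A_B$ as an orthogonal sum of two spaces of minus type, of dimensions
$4+4$ or $2+6$. This gives subgroups $\frA_5\times\frA_5$ and
$\bbZ/3\times\Omega_6^-(2)$ of $\Omega_8^+(2)$. We denote by
\[\Gamma=Q\cdot(\frA_5\times1),\qquad \Gamma_2=Q\cdot(\frA_5\times\bbZ/5),\qquad
\Gamma_3=Q\cdot(\bbZ/3\times\bbZ/9)\]
the preimages in $O(B)$ of the indicated subgroups. They are well defined up
to conjugacy and have orders $30720$, $153600$ and $13824$.

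\section{Roots in overlattices}

\subsection{Admissible groups}\label{adm} Let $N=N_\sigma$. We call a finite
group $G\subset O(N)$ {\it admissible} if it fixes a vector of positive square,
it acts trivially on $A$, the lattice $N_G$ has no roots, and the elements of
odd order have rank at most 18. A finite symplectic group is admissible, by
\ref{known}, Riemann--Roch and \cite[Theorem 3.3, Proposition 4.1]{DKe}.

Subgroups of an admissible group $G$ are admissible. Since $N^*$ projects onto
the dual of $N_G$, the group $G$ is trivial on the discriminant group of
$N_G$. Also $N\otimes\bbZ_\ell\cong\Lambda\otimes\bbZ_\ell$ for odd $\ell$. So
Lemma \ref{nik} applies whenever $\rk N_G\le19$ and $d(N_G)\le20$. In
particular it applies to cyclic groups of odd order, and to $3^2$, which has
rank 16 by the trace formula. It also gives
\begin{equation}\label{small}
\rk N_G\le9\ \Longrightarrow\ |G|\le2,\qquad \rk N_G\le7\ \Longrightarrow\ G=1.
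\end{equation}

\subsection{Lemma}\label{odd} {\it If there is an admissible group $H$ of order
$3$, $5$, $7$ or $9$, then $\sigma$ is at most $4$, $2$, $1$ or $2$ respectively.
Thus for $\sigma\ge3$ an admissible group has order $2^a$ or $2^a\cdot3$.}

\begin{proof} As $|H|$ is odd, $A$ is the 2-part of the discriminant group of
$N^H$. This lattice has rank $10$, $6$, $4$ or $6$. If its rank were $2\sigma$,
it would be $L(2)$ with $L$ even and $|\det L|=3^6$, $5^4$ or $7^3$. These
numbers are $\pm1$ modulo 8, so $A\cong L/2L$ would be of plus type.
\end{proof}

\subsection{Contractions}\label{contr} Let $G$ be admissible and let $c\in A$ be
singular. The corresponding overlattice $N_c$ of index 2 is isomorphic to
$N_{\sigma-1}$. Let $R_c$ be the set of its roots in $(N_G)_\bbQ$. They all lie
in the class $c$. Since $N_G$ has no roots, any two are orthogonal or
proportional. So $R_c=\{\pm r_1,\dots,\pm r_{k_c}\}$, and $W(R_c)$ is the group
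of sign changes.

Each $g\in G$ is uniquely $w_g\bar g$, where $w_g\in W(R_c)$ and $\bar g$
permutes the $r_j$. The map $g\mapsto\bar g$ is a homomorphism with kernel
$K_c=G\cap W(R_c)$. Its image $\bar G\subset O(N_c)$ is admissible, because it
fixes $N^G$ and $\sum r_j$, and the rank of $\bar g$ is at most that of $g$. We
call $\bar G$ the {\it contraction} of $G$ along $c$. The {\it support} of
$\eps\in K_c$ is the set of the $r_j$ which it negates, and the {\it weight} of
$\eps$ is their number.

For a totally singular subspace $I$ define $N_I$, $R_I$ and
$K_I=G\cap W(R_I)$ in the same way. If $I$ is a plane containing $c$, then
$K_I/K_c$ is the kernel of the contraction of $\bar G$ along $I/\langle c\rangle$.
Indeed, the two contractions multiply $g$ by an element of $W(R_I)$, and a
nontrivial element of $W(R_I)$ has a root in its coinvariant lattice.

We say that $G$ is {\it reduced} if $\sigma\ge2$ and $K_c\ne1$ for all singular
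$c$. By repeated contractions with trivial kernel, every admissible group is
isomorphic to one which is reduced or has $\sigma=1$. We denote by $\Phi$ the
set of short vectors in $(N_G)_\bbQ$.

\subsection{Lemma}\label{weights} {\it Let $G$ be reduced and let $c$ be singular.
\begin{itemize}
\item[(a)] We have $8\le k_c\le16$. Each $\eps\ne1$ in $K_c$ has weight $8$ or
$16$, and the half sum of its support lies in $N_c$.
\item[(b)] The group $G$ preserves each $v\in\Phi$ up to sign. If the class $u$
of $v$ is adjacent to $c$, then $k_c=8$, $v=\frac14\sum\pm r_j$, and
$K_c=K_{c+u}$ has order $2$.
\item[(c)] Let $e$ be a singular class adjacent to $c$ such that $c+e$ contains
no vector of $\Phi$. Then $(r,\rho)=\pm\frac12$ for all $r\in R_c$ and
$\rho\in R_e$, and $(\rho,\eps\rho)=0$ for each $\eps\in K_c$ of weight $8$.
\end{itemize}}

\begin{proof} Let $e$ be singular and adjacent to $c$, and let $\rho\in R_e$.
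Then $(\rho,r_j)\in\frac12+\bbZ$ and $\sum_j(\rho,r_j)^2\le4$, so $k_c\le16$.
Let $\eps\ne1$ have support $J$. Since $\eps\rho\in R_e$ and $\eps\rho\ne\rho$,
\[(\rho,\eps\rho)=2-\sum_{r\in J}(\rho,r)^2\in\{0,-2\}.\]
If all $(\rho,r_j)$ are $\pm\frac12$, this gives $|J|=8$ or $16$. Otherwise one
of them is $\pm\frac32$. Then $|J|=k_c=8$, and one of $\rho\pm r_j$ is a short
vector in $c+e$. Finally $\rho-\eps\rho\in N$. This proves (a) and (c).

If $v'\ne\pm v$ were a vector of $\Phi$ in the class $u$, then $v\pm v'$ would
be roots of $N_G$. If $u$ is adjacent to $c$, then $(v,r_j)\in\frac12+\bbZ$ and
$\sum_j(v,r_j)^2\le2$. So $k_c=8$, and $v=\frac14\sum r_j$ after changing signs.
Likewise $k_{c+u}=8$, so $R_{c+u}=\{\pm(r_j-v)\}$. Both groups are generated by
$-1$ on the span of the $r_j$.
\end{proof}

\subsection{Involutions of rank 16}\label{sixteen} Let $G$ be admissible, with a
central involution $\iota$ of rank 16. Put $L=N_\iota$, $V=L_\bbQ$ and $M=N^\iota$.
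The lattices $L$ and $M$ are 2-elementary. Assume that the norms in $L^*$ are
integers. Then so are those in $M^*$, and hence $M$ is $U\perp D_4$ or
$U(2)\perp D_4$. In both cases the simple roots of $M$ form a basis \cite{N3}.
Their diagram is $\tilde D_4$ with a vertex attached to one end, or to the centre,
respectively. Its symmetry group, $\frS_3$ or $\frS_5$, maps isomorphically onto
$O(A_M)$.

The group $G$ preserves a chamber of $M$, so it acts on $M$ through this
symmetry group. The kernel $Q_G$ of the action on $M$ is trivial on $A_L$.
We regard $E=N/(L\oplus M)$ as a subspace of both $A_L$ and $A_M$, and denote its
orthogonal complements there by $E^\perp$ and $D$. They are the subspaces of $A$
represented by vectors of $V$ and of $M_\bbQ$. We have
\begin{equation}\label{det}
|A|\,|A_M|=|A_L|\,|D|^2.
\end{equation}

Suppose that $\theta\in G$ has order 3. It has rank at most 2 on $M$, so
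$\rk L^\theta\le6$. It is trivial on $E^\perp$, and $A_L/E^\perp$ is dual to
$E\subset A_M$. So $A_L^\theta$ has codimension at most 2 in $A_L$. But
$A_L^\theta$ is the 2-part of the discriminant group of $L^\theta$. Hence
\begin{equation}\label{theta}
|A_L|\le2^8,\quad\text{and if }|A_L|=2^8\text{, then }\rk L^\theta=6\text{ and }
L^\theta\subset2L^*.
\end{equation}

We say that $G$ is of {\it Barnes--Wall type} if it has a central involution with
$L\cong B$. Then $Q_G\subset Q$. By \eqref{theta} an element $\theta$ of order 3
has trace 1 on $V$, hence on $\operatorname{End}(V)$. The elements of $Q$ form a
basis of $\operatorname{End}(V)$ up to sign, so $\theta$ fixes no nontrivial element
of $Q/\langle\iota\rangle$.

Finally, suppose that a contraction $\bar G$ along $c$ is of Barnes--Wall type. If
$\iota$ moved some $r_j$, the projection of $r_j$ to $V$ would be a vector of norm 1
in $B^*$. Hence
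\begin{equation}\label{five}
R_c\subset M\qquad\text{and}\qquad k_c\le5.
\end{equation}

\subsection{Lemma}\label{lift} {\it Let $\bar G$ be a contraction of $G$ with
trivial kernel, and assume that $\bar G$ is of Barnes--Wall type. Suppose that
either $|Q_{\bar G}|\ge128$, or $3$ divides $|G|$ and $Q_{\bar G}$ is not elementary
abelian. Then $G$ is of Barnes--Wall type and $Q_G=Q_{\bar G}$.}

\begin{proof} Apply the notation of \ref{sixteen} to $\bar G$ and $N_c$. Choose
$y\in N^*\setminus N_c^*$ and write $y=y_V+y_M$. By \eqref{five}, $\bar g\mapsto w_g$
is a homomorphism from $Q_{\bar G}$ to $W(R_c)$. In both cases $\iota$ is a square in
$Q_{\bar G}$, so $\iota\in G$. Hence $u=2y_V=y-\iota y$ lies in $B$. We claim that
$u\in2B^*$.

If $G$ has an element $\theta$ of order 3, replace $y$ by $y+\theta y+\theta^2y$ and
use \eqref{theta}. Now let $|Q_{\bar G}|\ge128$, and suppose that $u\notin2B^*$. The map
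\[\phi:Q\to A_B,\qquad \phi(g)=\tfrac12(gu-u),\]
is a homomorphism, and $\phi(Q_{\bar G})\subset E$ because $G$ fixes the class of $y$.
It depends only on $u$ modulo $2B^*$, so in computing it we may take $u$ of norm 4
or 6. The vectors $\frac12(gu\pm u)$ both represent $\phi(g)$, and their norms add up
to that of $u$. So $\phi(g)=0$ only if $gu=\pm u$.

If $u$ has norm 4, the image of $\phi$ is totally singular, so it meets $E$ in at most
two elements. The kernel is elementary abelian, of order at most 32. If $u$ has norm
6, the kernel is $\langle\iota\rangle$, since the eigenlattices of a non-central
involution of $Q$ are isomorphic to $E_8(2)$ by Lemma \ref{nik}. Also $|E|\le16$. In
both cases $|Q_{\bar G}|\le64$, a contradiction.

So $y_V\in B^*$, which means that $B\subset N$. If $\bar g\in Q_{\bar G}$, it follows
that $w_gy_M-y_M\in N$. So the half sum of the $r_j$ negated by $w_g$ lies in $N_c$. As
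$k_c\le5$, it is zero or a root, and it does not belong to $R_c$. Hence $w_g=1$.
\end{proof}

\section{Reduced groups}

In this section $G$ is a reduced admissible group.

\subsection{Proposition}\label{P16} {\it Suppose that some $K_c$ contains an element
$\iota$ of weight $16$. Then either $G$ is of Barnes--Wall type and restriction to $B$
embeds it in $\Gamma$, or $\sigma\ge3$ and $|G|\le256$.}

\begin{proof} We have $k_c=16$, so $\iota$ is central and its coinvariant space $V$ is
spanned by $R_c$. Let $e$ be a singular class adjacent to $c$. Every root in $R_e$ has
the form $\frac14\sum\pm r_j$, and we may assume that $\rho=\frac14\sum r_j$ is one of
them. The lattice $N_c\cap V$ consists of the vectors $\frac12\sum n_jr_j$ with $(n_j)$
modulo 2 in a doubly even code $C$. The sublattice $L=N_\iota$ is given by
$(x,\rho)\in\bbZ$, that is, $\sum n_j\equiv0\pmod 4$.

The code $C$ has no word of weight 4, as this would give a further root. It contains
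the word of weight 16, as $2\rho\in N$. So its other nonzero words have weight 8. Let
$\dim C=a+1$. Then $C$ is the first order Reed--Muller code of length $2^a$ with each
coordinate repeated $2^{4-a}$ times. The minus signs of a root in $R_e$ form a word of
$C$, so $8\le k_e\le2^a$. Thus $a=3$ or $4$, and $|A_L|=2^{16-2a}$.

The lattice $L^*$ is generated by $\rho$ and the vectors $\frac12\sum n_jr_j$ with $(n_j)$
modulo 2 in $C^\perp$. So its norms are integers and \ref{sixteen} applies. The classes
$e$ span $A$. Hence $E^\perp=A$, $D=0$ and $A_L=A_M\perp A$.

If $a=4$, then $L\cong B$. The group $G$ is faithful on $B$, since its action on $M$ is
determined by that on $A_M$. It fixes pointwise the space $A$, which contains a
4-dimensional space of minus type. So $G\subset\Gamma$.

Let $a=3$. Then $\sigma\ge3$ by \eqref{det}, and $G$ is a 2-group by Lemma \ref{odd} and
\eqref{theta}. So $|G/Q_G|\le8$. The orbit of $\rho$ has at most 16 elements. An element
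$\pi\in Q_G$ fixing $\rho$ permutes the $r_j$, and $T+\pi T\in C$ for all $T\in C^\perp$.
The words $T$ of weight 2 show that $\pi$ preserves the eight pairs of repeated
coordinates. Those of weight 4 then show that it switches all the pairs or none. So
$|Q_G|\le32$.
\end{proof}

\subsection{Proposition}\label{P8} {\it If no $K_c$ contains an element of weight $16$,
then $|G|\le256$.}

\begin{proof} Each $K_c$ is a code of constant weight 8. So each nontrivial character of
$K_c$ occurs on exactly $16/|K_c|$ of the $r_j$; we call these sets {\it blocks}. Let
$c,e$ be as in Lemma \ref{weights}(c). Then $K_e$ acts freely on the pairs $\pm r_j$. So
the normal subgroups $K_c$ and $K_e$ meet trivially and commute, and $K_e$ preserves each
block. Hence $|K_c||K_e|\le16$. With Lemma \ref{weights}(b) this shows:
\begin{equation}\label{dich}
\text{some $K_c$ has order 2, or all have order 4 and }\Phi=\emptyset.
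\end{equation}

Let $\eps\in K_c$ be nontrivial. Then $N_\eps\cong E_8(2)$. Put $V_\eps=(N_\eps)_\bbQ$, and
let $A_\eps$ be the subspace of $A$ represented by vectors of $V_\eps$. It embeds in the
discriminant group of $E_8(2)$, in which a singular class contains 16 roots and a class
of odd norm contains a vector of norm 1. The lattice $N^\eps$ is 2-elementary of rank 14,
the norms in its dual are integers, and
\begin{equation}\label{Neps}
|\det N^\eps|=2^{8+2\sigma}/|A_\eps|^2.
\end{equation}

\smallskip
{\it Case 1: $\sigma=2$.} We apply Lemma \ref{poly} to $N_c$. Suppose first that
$|K_c|=2$. In case (a) of that lemma, $G/K_c$ preserves a cross or its dual, so
$|G/K_c|\le96$. In case (b) its order divides 1440. Now $G$ permutes eight orthogonal
roots up to sign. An element of order 5 would fix three of them, and a group of order 9
would contain an element of order 3 fixing five of them. This is impossible: by Lemma
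\ref{nik} the invariant lattices have unimodular parts of rank 2 over $\bbZ_5$ and of rank
4 over $\bbZ_3$. So again $|G/K_c|\le96$.

Suppose next that all $K_c$ have order 4. The three supports in $K_c$ meet pairwise in
four elements, and we may assume that they are crosses. If two of them have different
vertices, their lines form a triangle or are four lines in general position. At most
four elements of $\PSL(3,\bbF_4)$ preserve both, so $|G/K_c|\le24$. Otherwise the blocks
lie on three lines through a point $O$. For $e\ne c$, the image of $K_e$ then consists of
elations with centre $O$ whose axis is one of the two other lines through $O$. A group
is not a union of two proper subgroups, so they all have the same axis. Since $K_e$ is
normal, $G/K_c$ fixes both of these lines, and $|G/K_c|\le48$. Thus $|G|\le192$ in Case 1.

\smallskip
{\it Case 2: $\sigma\ge3$ and $\Phi\ne\emptyset$.} Let $v\in\Phi$ have class $u$. For a
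singular class $c$ adjacent to $u$, the group $K_c$ is generated by a central involution
$\eps_c$. A 6-dimensional space of minus type has a basis of pairwise adjacent singular
classes $c_1,\dots,c_6$. Their sum has odd norm and is adjacent to each $c_i$. By Witt's
theorem, such sextuples with sum $u$ span $A$. Also, any two adjacent singular classes
which are adjacent to $u$, and whose sum is not $u$, lie in one of them.

If all $\eps_c$ equal one involution $\eps$, then $A=A_\eps$, so $\sigma=3$. The image of
$G$ in $O(N_\eps)$ has order dividing $2|O_2^-(2)|=12$. By \eqref{Neps} we have
$d(N^\eps)=16$, so the kernel has no subgroup of order 4. Hence $|G|\le24$.

Otherwise, replacing a class $c$ by $c+u$ if necessary, we find a sextuple for which the
involutions $\eps_i=\eps_{c_i}$ are not all equal. Let $P_i$ be the set of the eight roots
$r\in R_{c_i}$ with $(r,v)=\frac12$, and let $V_i$ be their span. The stabilizer $G_+$ of $v$
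has index 2 and preserves each $P_i$. If $\eps_i\ne\eps_j$, then $\eps_i\eps_j\in G_+$ acts
freely on $P_i$ by Lemma \ref{weights}. In this case two roots of $P_j$ have the same
projection to $V_i$ only if they are in the same orbit of $\eps_i\eps_j$. So
\begin{equation}\label{pairs}
\text{if $g\in G_+$ is trivial on $P_i$, then $gr\in\{r,\eps_i\eps_jr\}$ for all }r\in P_j.
\end{equation}

Suppose that $\eps_1,\eps_2,\eps_3$ are distinct. As the sum of $P_3$ is $4v$, there are
$r\in P_2$ and $r'\in P_3$ with $(r,r')=-\frac12$. Their projections $a,a'$ to
$V_2\cap V_3$ have norm 1, and $(a,a')=-\frac12$, $(a,v)=(a',v)=\frac12$. Hence $a+a'=v$, and
$\eps_2\eps_3$ negates $r+r'-v$. The class of this vector is adjacent to $c_1$, so
$\eps_2\eps_3$ fixes no root of $P_1$. By symmetry, the central four-group generated by the
$\eps_i\eps_j$, $i,j\le3$, acts freely on $P_1$, $P_2$ and $P_3$. In particular
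$\dim(V_1+V_2+V_3)=14$, and $G_+$ induces at most 32 permutations of $P_1$. By \eqref{pairs},
the elements trivial on $P_1$ induce at most 4 permutations of $P_2$. An element trivial on
$P_1$ and $P_2$ is trivial on $P_3$ by \eqref{pairs}, and so is the identity by \eqref{small}.
Thus $|G|\le256$.

It remains to treat the case where the $\eps_i$ take two values. Let $\pi$ be their product.
If $\eps_i=\eps_j\ne\eps_l$ and $i\ne j$, then $c_i+c_j$ contains a vector $v_{ij}\in\Phi$ by
Lemma \ref{weights}(c). It lies in $V_i$ and is orthogonal to $v$. We have
$\pi v_{ij}=-v_{ij}$. For otherwise $v_{ij}\in V_l$. Its products with $P_l$ are integers,
so it would be $\frac12(r-r')$ with $r,r'\in P_l$, and $\pi$ would fix $r$. Thus the condition
$(r,v_{ij})=\frac12$ selects one root in each of the four $\pi$-orbits in $P_i$. If also
$\eps_n=\eps_i$ for a third index $n$, then $(v_{ij},v_{in})=\pm\frac12$. So the two selections
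differ on an odd number of orbits. Three selections cannot differ pairwise in this way.
Hence we may assume that $\eps_1=\eps_2=\eps_3$ and $\eps_4=\eps_5=\eps_6$.

Now $G_+$ preserves a partition $1+3$ of the four orbits in $P_1$. An element preserving
each orbit in $P_1$ acts there as $1$ or $\pi$, and the same holds for $P_4$. By \eqref{pairs},
$G_+$ induces at most $6\cdot2\cdot2$ permutations of $P_1\cup P_4$. Since
$\dim(V_1+V_4)=12$, the kernel has order at most 2 by \eqref{small}. So $|G|\le96$.

\smallskip
{\it Case 3: $\sigma\ge4$ and $\Phi=\emptyset$.} We show that this does not occur. Fix
$\eps\ne1$ in $K_c$, with support $J$. There are $2^{2\sigma-2}$ singular classes $e$
adjacent to $c$. A root in $R_e$ is $a+b$, with $a=\frac14\sum_{r\in J}\pm r$ and $b\perp V_\eps$
of norm 1. As $2a\in N$, the parity of the number of minus signs is the same for all these
roots. So there are 64 possible pairs $\pm a$, and each $e$ uses $k_e/2\ge4$ of them.

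Let $a+b$ and $a+b'$ lie in different classes $e,e'$. Then $b\pm b'\in N^*$ are not short, so
$(b,b')=0$ and $e\perp e'$. Thus each $a$ is used by at most $2^{\sigma-2}$ classes, and
$4\cdot2^{2\sigma-2}\le64\cdot2^{\sigma-2}$. This forces $\sigma=4$ and $k_e=8$. As $c$ was
arbitrary, all $k_e$ equal 8.

There is no even unimodular lattice of signature $(1,13)$, so \eqref{Neps} gives
$\dim A_\eps\ge2$. The space $A_\eps$ is totally singular because $\Phi=\emptyset$. A plane
$I_0\subset A_\eps$ lies in five totally singular 3-spaces. Choose one, $I$, with
$I\cap A_\eps=I_0$. Then $R_{I_0}\subset V_\eps$, and the 32 pairs of roots in
$R_I\setminus R_{I_0}$ lie outside $V_\eps$. If two of these roots have product 1, their
difference lies in $R_{I_0}$. Each of them is either orthogonal to $V_\eps$, or is $a+b$ with
$a\in V_\eps$ and $b\perp V_\eps$ of norm 1. In the second case $-a+b$ is such a root too. It
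follows that any two of the vectors $a$ are orthogonal or proportional, and that $a$
determines $\pm b$. So at most 16 pairs are of the second kind. The other pairs, at least 16,
are orthogonal to each other and to $V_\eps$. This is impossible in rank 21.

\smallskip
{\it Case 4: $\sigma=3$ and $\Phi=\emptyset$.} Choose $c$ with $|K_c|$ minimal. By \eqref{five}
the contraction along $c$ is not of Barnes--Wall type. By Proposition \ref{P16} and
\eqref{dich}, it has a contraction with kernel of order at most 4. So there is a totally
singular plane $I\ni c$ with $|K_I|\le4|K_c|\le16$. Apply Lemma \ref{poly}(a) to $N_I$. We claim
that a Sylow 2-subgroup $P$ of $G$ has image $\bar P\subset\PSL(3,\bbF_4)$ of order at most 8.

The system $R_I$ is a union of three systems of orthogonal roots, so its components are of
type $A_1$, $A_2$, $A_3$ or $D_4$. For each nonzero $e\in I$ choose a nontrivial element of $K_e$
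central in $P$. As $24>21$, the support $J$ of one of them meets a component other than $A_1$.
The half sum of $J$ lies in $N_I$. So $J$ meets no $A_2$, meets each $A_3$ in 0 or 2 roots, and
meets each $D_4$ in 0, 2 or 4 roots. There is a unique set $J^*\subset\Delta$ with the same half
sum modulo $\bbZ R_I$, and it is $\bar P$-invariant. It consists of the components $A_1$ in $J$
and of two ends of each component meeting $J$ in two roots. By Lemma \ref{cross}, $|J^*|=8$ or $0$.

If $|J^*|=8$, we may assume that $J^*$ is a cross with vertex $O$. The central vertices of the
components meeting $J$ in two roots are lines with exactly two points of $J^*$. So they form an
invariant set of between one and four lines not through $O$. Hence $\bar P$ contains at most four
elations with centre $O$, and $|\bar P|\le8$.

If $J^*=\emptyset$, then $\bar P$ preserves a pair of components $D_4$. Their centres are of the same
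kind, because three lines through a point outside a line meet that line in three of its five points.
So we may assume that they consist of two lines with three points each. The three remaining points of
these lines form a triangle with a distinguished vertex, and $|\bar P|\le2$. This proves the claim.

Thus $|G|$ divides $96|K_c|$, and it remains to exclude $|G|=384$. In that case all $K_e$ have order 4.
The group $G/K_I$ has order 24 and no element of order 6, so it is $\frS_4$. Hence $|O_2(G)|=64$ and
$G/O_2(G)\cong\frS_3$. An element $\theta$ of order 3 cannot centralize both $K_e$ and $K_{e'}$ for
adjacent $e,e'$. For it would preserve each block of $R_e$ and commute with a regular four-group on it.
It would then fix twelve orthogonal roots, whereas $\rk N^\theta=10$. So, for at least 24 of the 27
singular classes, $K_e$ is a minimal normal subgroup. These subgroups are central in $O_2(G)$ and are
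absolutely simple $\frS_3$-modules of order 4, so there are at most seven of them. But each one equals
$K_e$ for at most three classes $e$, a contradiction.
\end{proof}

\section{Explicit constructions}

\subsection{Artin--Schreier double planes}\label{AS} Modulo polynomials $u^2+u$, every $f\in k[x,y]$ has
a unique {\it normal form}, in which no monomial is a square. An affine transformation of the plane lifts
to the surface $z^2+z=f$ exactly when it does not change the normal form. Suppose that $f$ has degree 5 and
that its quintic part has five distinct roots. Then the double plane
\[z^2+x_0^3z=x_0^6f(x/x_0,y/x_0)\]
has five ordinary double points over the line $x_0=0$ and no other singularities. So its minimal resolution
is a K3 surface, with 2-form $dx\wedge dy$.

Let $Y_\lambda$ be the surface given by $f=x^4y+xy^4+\lambda xy$. The translation by $(s,t)$ adds to $f$ the
linear form
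\begin{equation}\label{trans}
(t^4+\lambda t+t^{1/4})x+(s^4+\lambda s+s^{1/4})y.
\end{equation}
Every linear form arises from exactly 256 translations. An element of $\SL(2,\bbF_4)$ also changes the normal
form only by a linear form. So $Y_\lambda$ has a group of automorphisms of order $2\cdot256\cdot60=30720$. For
$\lambda=0$ we can add the scalar matrices of order 5, and we get a group $G_2$ of order $153600$. We have
$Y_0\cong X_2$, since $x^4y+xy^4$ and $x^5+y^5$ are equivalent hermitian forms over $\bbF_{16}$.

The equation $z^2+z=x^3+y^9$ is a minimal Weierstrass equation of an elliptic K3 surface $X_3$ over the $y$-line.
The maps $(x,y)\mapsto(\alpha x+s,\beta y+t)$ with $\alpha^3=\beta^9=1$, $s\in\bbF_4$ and $t\in\bbF_{64}$ lift to it.
They give a group $G_3$ of order $13824$, with $m=9$.

These translation groups are the analogues for surfaces of the extraspecial groups of van der Geer and van der Vlugt
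\cite{GV}. The relation between the second equation and the Barnes--Wall lattice goes back to Elkies \cite{El}.

\subsection{Proposition}\label{two} {\it Let $Y$ have Artin invariant $2$. Then $N=\Pic(Y)$ has a primitive sublattice
$M\cong U(2)\perp D_4$ which contains an ample class and has orthogonal complement $B$. For every such $M$ the group
$\Gamma$ acts on $Y$ preserving $M$. Moreover $Y\cong Y_\lambda$ for some $\lambda$, in such a way that $M$ is the
invariant lattice of $z\mapsto z+1$.}

\begin{proof} Gluing $M$ and $B$ along an embedding $A_M\subset A_B$ gives $N_2$. As $B$ has no roots, we may assume
after reflections that $M$ contains an ample class. Conversely, by the determinant, every such $M$ is glued to $B$ along
all of $A_M$.

A root outside $M$ is $w+b$ with $w\in B^*$ of norm at least 2 and $b\in M^*$, $b^2\ge0$. So the ample cone meets
$M\otimes\mathbb R$ in a whole chamber, and a $(-2)$-curve orthogonal to a class of positive square in $M$ lies in $M$. Thus
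the simple roots of $M$ are $(-2)$-curves $C_0,\dots,C_5$, where $C_0$ meets the other five. Put
\[h=2C_0+C_1+\dots+C_5,\qquad F_i=h-C_i\quad(1\le i\le5).\]

{\it The group.} Each $F_i$ is a fibre of type $\tilde D_4$ of a genus 1 fibration, and the $F_i/2$ represent the five
singular classes of $A_M$. Let $W_i$ be the set of 32 vectors of norm 2 in the corresponding class of $A_B$. The other
reducible fibres are sixteen fibres with components $F_i/2\pm w$, $w\in W_i$. There is a section, since
$(F_j/2+w)\cdot F_i=1$ for $j\ne i$ and $w\in W_j$. By the Shioda--Tate formula the group $T_i$ of sections has order
$(2^{18}/2^4)^{1/2}=2^7$. It acts on $Y$ by translations. It fixes $C_i$, since this class is determined by its square and
its intersection numbers with the components of fibres.

So the five groups $T_i$ preserve $\{C_0,\dots,C_5\}$ and generate a finite symplectic group $G$. The group $T_i$ acts on $M$
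through the four-group of simple components of $F_i$. The kernel is a subgroup $Q_i\subset Q$ acting on $W_i$ by sign changes.
Abelian subgroups of $Q$ have order at most 32, so $|Q_i|=32$ and $T_i$ induces the whole four-group. No vector of $W_1$ is
orthogonal to a vector of $W_2$, so $Q_1\cap Q_2\subset\{\pm1\}$ and $Q_1Q_2=Q$. The five four-groups generate $\frA_5$. Hence
$G=\Gamma$.

{\it The equation.} The class $h$ is nef and $h^2=2$. The system $|h|$ has no base points, since otherwise $h=2F+C_i$ for some
$i$, whereas $F_i$ is primitive. So it defines a double cover of $\bbP^2$ which contracts exactly $C_1,\dots,C_5$. The cover is
separable, because the contracted surface has Picard number 17. The covering involution has invariant lattice $M$, so it is the
central involution $\iota$ of $Q$. The curve $C_0$ lies over a line $x_0=0$ and occurs twice in its preimage. So the equation can
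be written as
\[z^2+x_0qz=x_0g,\qquad \deg q=2,\quad \deg g=5,\]
and the five double points are given by $x_0=g=0$.

A 2-subgroup of $\PGL(2,k)$ is abelian, so $\iota$ is trivial on $C_1,\dots,C_5$. Since $\iota(z)=z+x_0q$, this means that $q$
vanishes at the five points. Hence $q=x_0l$ with $l$ linear. The group $Q/\langle\iota\rangle$ fixes the line $x_0=0$ pointwise, so
it consists of translations of $\bbA^2$. If $l$ were not proportional to $x_0$, it would preserve every line parallel to $l=0$. Then
$Q$ would act faithfully on a curve of genus at most 2. But a 2-group acting on such a curve has order at most 32 or an abelian
subgroup of index at most 8. So the equation is $z^2+z=f(x,y)$, with $f$ of degree 5 and in normal form.

The linear parts of $\Gamma$ form a subgroup $\frA_5\subset\SL(2,k)$ with an orbit of five points on $\bbP^1$. So we may assume that
it is $\SL(2,\bbF_4)$ and that
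\[f=x^4y+xy^4+ax^3y+bxy^3+f_3+\lambda xy+f_1,\]
with $f_j$ homogeneous of degree $j$. The translation by $(s,t)$ changes the cubic part by $a(tx^3+sx^2y)+b(txy^2+sy^3)$, so $a=b=0$.
Then $f_3$ is invariant under $\SL(2,\bbF_4)$, so it is zero. Finally we remove $f_1$ by \eqref{trans}.
\end{proof}

\section{Non-symplectic automorphisms}

In this section $G$ is a finite group of automorphisms of a K3 surface $Y$ over $k$. Except in \ref{height}, $Y$ is supersingular, and
$G_s$ and $m$ are as in \ref{known}.

\subsection{Proposition}\label{PBW} {\it Suppose that $G_s$ is of Barnes--Wall type and $|G|>2560$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\sigma=2$ and $G$ embeds in $\Gamma_2$;
\item[(b)] $\sigma=3$ and $G$ embeds in $\Gamma_3$;
\item[(c)] $\sigma=3$, $G$ embeds in $\Gamma$, and $|G|\le6144$.
\end{itemize}
If $|G|=|\Gamma_\sigma|$, then $Y\cong X_\sigma$.}

\begin{proof} A conjugate $\iota'$ of $\iota$ lies in $G_s$, so it has rank at most 2 on $M$, and hence at least 14 on $V$. Then
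$\iota\iota'$ has rank at most 4, and $\iota'=\iota$ by \eqref{small}. Thus $G$ preserves $B$, $M$, $D$ and a chamber of $M$. By
\eqref{det}, $\sigma=2+\dim D$ if $M=U(2)\perp D_4$, and $\sigma=3+\dim D$ if $M=U\perp D_4$. The group $H=G_s/Q_{G_s}\subset O(A_M)$ fixes
$D$ pointwise, and $|G|\le512\,m\,|H|$.

Suppose that $D=0$. Then $A_B=A_M\perp A$, and $G$ is faithful on $B$. On $A$ it induces a cyclic group acting freely on $A\setminus\{0\}$,
which lies in a cyclic subgroup of order $2^\sigma+1$ of $\Omega(A)$. As $G$ acts on $A_B$ through $\Omega_8^+(2)$, it acts on $A_M$ through
$\Omega(A_M)$. This gives (a) or (b).

Suppose that $D\ne0$ and $m>1$. Then $m$ divides both $|D|-1$ and $2^\sigma+1$. This forces $D=A_M$ and $m=3$ or $5$. So $H=1$ and
$|G|\le2560$, contrary to the assumption.

Suppose that $D\ne0$ and $m=1$. As $|G|>2560$ is prime to 7, Lemma \ref{poly} shows that $G$ is not isomorphic to an admissible group with
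$\sigma=1$. So it embeds in $\Gamma$, by Propositions \ref{P16} and \ref{P8}. Hence it is not a 2-group. An element of odd order in $O(A_M)$
with a nonzero fixed vector is trivial or a 3-cycle in $\frS_5$, and a 3-cycle fixes a hyperbolic plane. Thus $M=U(2)\perp D_4$, $|G|\le6144$,
and $D$ lies in that plane. If $D$ were the whole plane, then $H=\frS_3$, as $|H|>5$. A transposition would then act on $A_B=E\perp E^\perp$ as a
transvection, which is not in $\Omega_8^+(2)$. So $\dim D=1$, and (c) holds.

Let $G=\Gamma_2$. By Proposition \ref{two}, $Y=Y_\lambda$ and $G$ acts through affine transformations. It has an element of order 5 which is
trivial on $M$. Its linear part fixes five points at infinity, so it is a scalar $\zeta$ of order 5. Then $\zeta^2\lambda=\lambda$, and $\lambda=0$.

Let $G=\Gamma_3$. As in the proof of Proposition \ref{two}, the simple roots of $M=U\perp D_4$ are curves. They form a fibre, say over $y=\infty$,
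and a section of a genus 1 fibration, both preserved by $G$. Any other component of a reducible fibre would differ from a vector of $B^*$ by a
multiple of the fibre, and so would give a root of $B$. Hence the Mordell--Weil rank is 16 and the fibration is elliptic. The automorphism group of
the generic fibre has order dividing 24. So $Q$ induces at least 64 translations of the $y$-line, and all fibres over $\bbA^1$ are smooth. A Sylow
subgroup $\bbZ/3\times\bbZ/9$ acts on the base through a cyclic group, so it has an element $\theta$ of order 3 which is trivial on the base, and its
image has order 9. In particular $j=0$. Choose Weierstrass coordinates which are eigenfunctions of this subgroup. The equation becomes
\[z^2+z=x^3+a_2(y)x^2+a_4(y)x+a_6(y),\qquad\deg a_6\le12,\]
and all its terms are invariant. Using $\theta$ we get $a_2=a_4=0$. Also $a_6$ is a polynomial in $y^9$. Hence $Y\cong X_3$.
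\end{proof}

\subsection{Lemma}\label{kernel} {\it Let $\tau\in G\setminus G_s$ have odd order, and let $K\subset G_s$ be a $2$-group with $N_K\subset N^\tau$.
Then $|K|\le2$ if $\sigma\ge2$, and $K=1$ if $\sigma\ge4$.}

\begin{proof} Since $\tau$ fixes no nonzero class of $A$, the lattice $N^\tau$ has odd determinant and $\rk N_\tau\ge2\sigma$. So
$d(N_K)\le\rk N^\tau\le22-2\sigma$. By Lemma \ref{nik}, $d=16$ for a group of order 2 and $d=20$ for a group of order 4.
\end{proof}

We shall apply this in the following form. Let $\sigma\ge2$, and let $Z\subset G_s$ be an elementary abelian 2-group with a subgroup $K$ of order 4.
Call $Z$ {\it rigid} if, for some such $K$, each character of $Z$ nontrivial on $K$ occurs at most once in $N_\bbQ$. An element of odd order centralizing
$Z$ is then trivial on the corresponding eigenlines, hence on $N_K$. So {\it no non-symplectic element of odd order centralizes a rigid subgroup.}

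\subsection{Proposition}\label{Pnot} {\it If $\sigma\ge2$ and $G_s$ is not of Barnes--Wall type, then $|G|<2560$.}

\begin{proof} We first list the possibilities with $|G_s|>256$. Let $G'$ be obtained from $G_s$ by contractions with trivial kernel, and be reduced or
have $\sigma=1$.

If $G'$ has $\sigma=1$, use Lemma \ref{poly} and the list of subgroups in \ref{walls}. As $G_s$ has no element of order 7, one of the following holds:
\begin{itemize}
\item[(1)] $G_s\cong2^4{:}\frA_5$, or $\frA_6\subset G_s\subset\frA_6\cdot2^2$;
\item[(2)] $|G_s|=384$, and $G_s$ contains the Borel subgroup $2^4{:}\frA_4$ of $\PSL(3,\bbF_4)$.
\end{itemize}
If $G'$ is reduced, it is of Barnes--Wall type and lies in $\Gamma$, by Propositions \ref{P16} and \ref{P8}. At least one contraction was made, so
$\sigma\ge3$ and $G'/Q_{G'}$ is a subgroup of $\frA_5$ of order prime to 5. By Lemma \ref{lift}, applied repeatedly, $|Q_{G'}|\le64$. So $G'/Q_{G'}$ has
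order 6 or 12. An element of order 3 acts on $Q/\langle\iota\rangle$ without fixed points, so $|Q_{G'}|$ is an odd power of 2. Using Lemma \ref{lift} again,
we find:
\begin{itemize}
\item[(3)] $|G_s|=384$, and $Q_{G'}$ is elementary abelian of order 32.
\end{itemize}

In case (1) we have $\sigma=2$, and we show that $m=1$. Otherwise $m=5$. The outer automorphism groups of $2^4{:}\frA_5$ and $\frA_6$ have order prime to 5, so
some non-symplectic $\tau$ of order 5 centralizes this subgroup. In $2^4{:}\frA_5$ the fifteen nontrivial characters of $2^4$ are conjugate, so $2^4$ is rigid, a
contradiction. The group $\frA_6$ acts nontrivially on $N_\tau$ by Lemma \ref{kernel}. So $(N_\tau)_\bbQ$ is a 5-dimensional representation over $\bbQ(\zeta_5)$.
Then an element of order 3 has rank 8 or 16 instead of 12.

We may now assume that $|G_s|\le256$, or that (2) or (3) holds. There is nothing more to prove if $m\le5$. Put $P=O_2(G_s)$.

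Let $m=9$. We must exclude (2) and (3). In both cases $\sigma=3$, by \eqref{index} and Lemma \ref{odd}, and an element $\theta\in G_s$ of order 3 does not centralize
$P$. A Sylow 3-subgroup of $G$ containing $\theta$ is abelian of order 27 and not elementary. It does not embed in $\GL(7,\bbF_2)$, whose Sylow 3-subgroup is
$\bbZ/3\wr\bbZ/3$. So it is not faithful on the Frattini quotient of $P$, and some non-symplectic element of order 3 centralizes $P$. It suffices to find a rigid
subgroup $Z\subset P$.

In case (2) take $Z=2^4$, and let $K$ be the centre of the Sylow 2-subgroup of the Borel subgroup. The twelve characters of $Z$ nontrivial on $K$ are conjugate, so $Z$
is rigid. In case (3), $G'$ is a single contraction of $G_s$, along a class $c$. Let $Z$ be the preimage of $Q_{G'}$. It acts on $V$ with sixteen distinct characters. On
$M_\bbQ$ it acts through the homomorphism $g\mapsto w_g$, which commutes with $\theta$. Now $|[Z,\theta]|=16$, whereas $|[W(R_c),\theta]|\le4$ by \eqref{five}. So a
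subgroup $K$ of order 4 is trivial on $M_\bbQ$, and $Z$ is rigid.

Finally let $m\ge11$. Then $\sigma\ge4$, and $|G_s/P|\le6$ by Lemma \ref{odd}. By \eqref{index}, $m$ has a divisor $q\in\{11,13,17,19,25,27\}$, and $q$ is prime to $|G_s|$.
Let $\tau'\in G$ have order $q$, and let $\tau$ be a power of it of prime order. We claim that $\tau$ centralizes $P$. The order of 2 modulo $q$ is $10,12,8,18,20,18$
respectively, and $|P|\le2^8$. So otherwise $q=17$ and $P\cong2^8$. The nontrivial characters of $P$ in $N$ would form one orbit of length 17. By \eqref{small} they would
define a binary code of length 17, dimension 8 and minimal weight at least 8, against the Griesmer bound.

So $P$ acts on $N_\tau$, and faithfully by Lemma \ref{kernel}. If $q$ is prime, then $P$ embeds in $\GL(2,\bbQ(\zeta_q))$. Hence $|P|\le8$ and $|G|\le48\cdot33$. If $q=25$
or $27$, then $m=q$, $G_s=P$ and $\rk N_\tau=2\sigma=20$ or $18$. So $P$ is trivial on $N_\tau/2N_\tau\cong A$, and hence is elementary abelian. It is a group of sign changes on
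an eigenspace of $\tau$, of dimension 5 or 9. In the second case an element changing $n$ signs has rank at most $2n+3$, so $n=0$ or $n\ge3$. In both cases $|P|\le32$, and
$|G|\le32\cdot27$.
\end{proof}

\subsection{Proposition}\label{height} {\it If $Y$ has finite height $h$, then $|G|<2560$.}

\begin{proof} By spreading out and specializing we may assume that $k=\bar\bbF_2$. The group $G$ acts faithfully on $H^2(Y,\bbQ_\ell)$ \cite[Theorem 1.4]{Ke}. Let $G_0$ be the
kernel of its action on the formal Brauer group. Then $G_0$ is trivial on the part of slope less than 1 of the crystalline cohomology, and by duality on the part of slope greater
than 1. By \cite{KM}, the eigenvalues of Frobenius on the coinvariant part of $H^2(Y,\bbQ_\ell(1))$ are therefore units at every finite place. They have absolute value 1, so they
are roots of unity. By the Tate conjecture this part is spanned by $S=\Pic(Y)_{G_0}$.

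The lattice $S$ has no roots. For odd $\ell$, $S\otimes\bbZ_\ell$ is the coinvariant lattice of $H^2(Y,\bbZ_\ell(1))\cong\Lambda\otimes\bbZ_\ell$. Likewise $S\otimes\bbZ_2$ is that of
$H^2_{\rm fl}(Y,\bbZ_2(1))$, which is unimodular of rank $22-2h$ \cite[II.5, II.7.2]{Il}. So $G_0$ is trivial on $A_S$, and Lemma \ref{nik} applies to $G_0$ and its subgroups, with
\[\rk S\le21-2h,\qquad d(S)\le22-2h.\]
For $h\ge2$ this excludes subgroups of order 4 and 7. For $h\ge4$ it also excludes those of order 2, 5 and 9, and for $h\ge5$ those of order 3.

The group $G/G_0$ lies in a central division algebra of degree $h\le10$ over $\bbQ_2$. So it is an extension of a cyclic group of order $m\mid2^h-1$ by a cyclic or generalized quaternion
2-group $P$, and the exponent of $P$ divides $2h$. As before $\varphi(m)\le22$, so $m\le33$. We obtain the following upper bounds.
\[\begin{array}{c|ccccc}
h&1&2&3&4&\ge5\\ \hline
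|G_0|&960&90&90&3&1\\
|P|&2&8&2&16&32\\
m&1&3&7&15&33
\end{array}\]
In each column the product is at most 2160.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{} Let $|G|>2560$. By Proposition \ref{height}, $Y$ is supersingular. If $\sigma=1$, then $Y\cong X_1$, and we apply Lemma \ref{poly} with $R=\emptyset$. In case (b) of that lemma,
either $|G|\le3\cdot240$, or $m=1$ and $|G|\le1440$. So $G\subset\Aut(\calD)$. Its image in $O(A)$ has odd order, and hence $G\subset G_1$.

If $\sigma\ge2$, then $G_s$ is of Barnes--Wall type by Proposition \ref{Pnot}, and Proposition \ref{PBW} applies. Apply these results to the groups $G_2$ and $G_3$ of \ref{AS}, which have $m=5$
and $m=9$. By \eqref{index}, $X_2$ and $X_3$ have Artin invariants 2 and 3. Comparing orders gives $G_2\cong\Gamma_2$ and $G_3\cong\Gamma_3$. This proves (i), (ii) and (iii).

(a) $\Rightarrow$ (b) is Proposition \ref{two}.

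(b) $\Rightarrow$ (c) was shown in \ref{AS}.

(c) $\Rightarrow$ (a) follows from (i)--(iii), since $30720$ exceeds $|G_3|$ and does not divide $|G_1|$.

It remains to see that (i) fails at 2560. Consider the K3 surface
\[z^2+z=x^5+y^5+xy^2.\]
The translation by $(s,t)$ lifts to it when $s^{16}+s+t^8=t^{16}+t+s^2=0$, and this system has 256 solutions. Together with $(x,y)\mapsto(\zeta x,\zeta^2y)$, $\zeta^5=1$, we get a group of order
2560 with $m=5$. If (i) held for it, then $\sigma=2$. The group $G_s$ has order 512, so by Lemma \ref{poly} it would be reduced, and hence of Barnes--Wall type and contained in $\Gamma$. Its
subgroup $Q_{G_s}$ would have order at least 128, so $\iota$ would be a commutator, and therefore the involution $z\mapsto z+1$. The proof of Proposition \ref{two} would then show that the equation
has no cubic term. This contradiction completes the proof of the Main Theorem.

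\subsection{Proof of Corollary \ref{cor}} Put $G=\PGL(3,\bbF_4)$ and $G'=\PSL(3,\bbF_4)$. For $p=2$ the assertion follows from the Main Theorem, since 7 divides neither $|G_2|$ nor $|G_3|$. The simple
group $G'$ acts symplectically, so $p\ne0$ by \cite{Mu}. Suppose that $p$ is odd.

The only nontrivial irreducible representation of $G'$ of degree at most 22 is the constituent of degree 20 of the permutation representation on $\bbP^2(\bbF_4)$ \cite{At}. So the invariants of $G'$ in
$H^2$ have dimension 2. If $Y$ had finite height $h$, then $G'$ would be trivial on the formal Brauer group, whose finite automorphism groups are solvable. The invariants would then have dimension at least
$2h+1\ge3$. So $Y$ is supersingular.

Put $N=\Pic(Y)$ and $S=N_{G'}$, and let $g=\operatorname{diag}(a,1,1)$, where $a$ generates $\bbF_4^*$. The lattice $N^{G'}$ has rank 2 and contains a $G$-invariant ample class, so $g$ is trivial on it.
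Since $g$ fixes six points of $\bbP^2(\bbF_4)$, the three extensions to $G$ of the character of degree 20 take at $g$ the values $5$, $5\zeta_3$ and $5\zeta_3^2$. Hence $S_\bbQ$ is contained in the permutation
representation of $G$, and $g$ has rank 10.

We claim that $g$ is trivial on $A_S$. For the 2-part this holds because $N\otimes\bbZ_2$ is unimodular. The group $G'$ is trivial on $A_N$ by \ref{known}, and hence on $A_S$. So the odd part of $A_S$ is
represented by vectors invariant under the 2-group of upper unitriangular matrices. This group has three orbits on $\bbP^2(\bbF_4)$, and $g$ preserves each of them. So $g$ fixes these vectors, which proves the
claim. Now Lemma \ref{nik} applies to the lattice $S_g$ of rank 10, and says that its rank is 12. This is a contradiction. \qed

\subsection{Remark} We have not classified the groups of order at most 2560. The threshold is optimal for assertion (i). For the weaker statement that $G$ embeds in one of $G_1,G_2,G_3$, we have not determined the
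optimal threshold. It is at least 1440, because $\Aut(\frS_6)$ acts on $X_1$ \cite[Theorem 1.2]{OS} and embeds in none of the three groups.

\subsection{Remark} The reflection in a short vector of $N_1$ acts on $A$ as a transposition. By \ref{known} it is therefore not induced by an automorphism. So the 168 Cremona transformations of \cite[\S5]{DK} agree
with these reflections only up to a symmetry of $\calD$. This is why case (b) of Lemma \ref{poly} has to be considered, and why we have not used the description of the finite subgroups of $\Aut(X_1)$ given there.

\begin{thebibliography}{KMP}

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, {\it Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Bo]{Bo} R. Borcherds, {\it Automorphism groups of Lorentzian lattices}, J. Algebra {\bf 111} (1987), 133--153.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

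\bibitem[DKe]{DKe} I. Dolgachev, J. Keum, {\it Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. {\bf 169} (2009), 269--313.

\bibitem[DK]{DK} I. Dolgachev, S. Kond\=o, {\it A supersingular K3 surface in characteristic 2 and the Leech lattice}, Int. Math. Res. Not. 2003, no. 1, 1--23; arXiv:math/0112283.

\bibitem[El]{El} N. Elkies, {\it Mordell--Weil lattices in characteristic 2, I. Construction and first properties}, Int. Math. Res. Not. 1994, no. 8, 343--361.

\bibitem[Fr]{Fr} S. Friesen, {\it Extensions of maximal symplectic groups acting on the superspecial K3 surface in characteristic $p$}, arXiv:2606.25724.

\bibitem[GV]{GV} G. van der Geer, M. van der Vlugt, {\it Reed--Muller codes and supersingular curves I}, Compositio Math. {\bf 84} (1992), 333--367.

\bibitem[Gr]{Gr} R. L. Griess, {\it Pieces of $2^d$: existence and uniqueness for Barnes--Wall and Ypsilanti lattices}, Adv. Math. {\bf 196} (2005), 147--192.

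\bibitem[Ha]{Ha} K. Hashimoto, {\it Finite symplectic actions on the K3 lattice}, Nagoya Math. J. {\bf 206} (2012), 99--153.

\bibitem[Il]{Il} L. Illusie, {\it Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 501--661.

\bibitem[IIK]{IIK} K. Ito, T. Ito, T. Koshikawa, {\it CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma {\bf 9} (2021), e29.

\bibitem[KM]{KM} N. Katz, W. Messing, {\it Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. {\bf 23} (1974), 73--77.

\bibitem[Ke]{Ke} J. Keum, {\it Orders of automorphisms of K3 surfaces}, Adv. Math. {\bf 303} (2016), 39--87.

\bibitem[KMP]{KMP} W. Kim, K. Madapusi Pera, {\it 2-adic integral canonical models}, Forum Math. Sigma {\bf 4} (2016), e28.

\bibitem[Ko]{Ko} S. Kond\=o, {\it The maximum order of finite groups of automorphisms of K3 surfaces}, Amer. J. Math. {\bf 121} (1999), 1245--1252.

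\bibitem[MP]{MP} K. Madapusi Pera, {\it The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. {\bf 201} (2015), 625--668.

\bibitem[Mu]{Mu} S. Mukai, {\it Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. {\bf 94} (1988), 183--221.

\bibitem[N1]{N1} V. V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

\bibitem[N2]{N2} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[N3]{N3} V. V. Nikulin, {\it Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. {\bf 22} (1983), 1401--1475.

\bibitem[Nu]{Nu} H. Nukui, {\it Classification of finite symplectic automorphism groups of K3 surfaces in characteristic 5}, arXiv:2612.51070.

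\bibitem[Ny]{Ny} N. Nygaard, {\it Higher de Rham--Witt complexes of supersingular K3 surfaces}, Compositio Math. {\bf 42} (1980), 245--271.

\bibitem[OS]{OS} H. Ohashi, M. Sch\"utt, {\it Finite symplectic automorphism groups of supersingular K3 surfaces}, arXiv:2405.06341.

\bibitem[RS]{RS} A. N. Rudakov, I. R. Shafarevich, {\it Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. {\bf 22} (1983), 1476--1533.

\bibitem[WZ]{WZ} B. Wang, Z. Zheng, {\it Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics}, arXiv:2406.14499.

\end{thebibliography}

\end{document}
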